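\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the mean central limit theorem\\ with constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a sum of $n$ independent centered random variables $X_i$ has
variance $\sigma^2$, and that its standardization has distribution function
$F_n$. Goldstein and Tyurin proved that
\[
\Vert F_n-\Phi\Vert_1\le\frac{1}{\sigma^3}\sum_{i=1}^n E|X_i|^3
\]
by reducing an extremal problem to three-point distributions and solving it
there. We replace both steps by one integration by parts between a summand and
an independent copy of it. The bound needed for Stein's equation is obtained by
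looking at two maxima, so that the whole proof uses only calculus and takes
about a page.
\end{abstract}

\section{Introduction}

A Berry--Esseen inequality turns the central limit theorem into an error
estimate for a fixed number of summands. When the error is measured by
\[
\Vert F-G\Vert_1=\int_{-\infty}^{\infty}|F(t)-G(t)|\,dt,
\]
the area between two distribution functions, one speaks of a mean central limit
theorem. Our subject is the following result of this kind, found independently
by Goldstein \cite{G10} and Tyurin \cite{T09}. Write $\Phi$ for the
distribution function of a standard normal variable $Z$ and, for $\sigma>0$,
write $\mathcal F_\sigma$ for the class of centered laws whose variance is
$\sigma^2$ and whose third absolute moment is finite.

\begin{theorem}\label{main}
Suppose that $X_1,\ldots,X_n$ are independent and that the law of $X_i$ belongs
to $\mathcal F_{\sigma_i}$. Put $\sigma^2=\sigma_1^2+\cdots+\sigma_n^2$. Then
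the distribution function $F_n$ of $W=(X_1+\cdots+X_n)/\sigma$ obeys
\[
\Vert F_n-\Phi\Vert_1\le\frac{1}{\sigma^3}\sum_{i=1}^n E|X_i|^3 .
\]
For summands with a common law, this reads
\[
\Vert F_n-\Phi\Vert_1\le\frac{E|X_1|^3}{\sigma_1^3\sqrt n},\qquad n\ge1 .
\]
\end{theorem}

For identically distributed summands, results of Esseen \cite{Esseen} and
Zolotarev \cite{Zol} give the asymptotic constant $1/2$. A constant valid for
every $n$ must be at least $0.535377\ldots$; see \cite{G10}.

The proofs in \cite{G10} and \cite{T09} use the zero bias transformation of
Goldstein and Reinert \cite{GR}. If $X$ has law $G\in\mathcal F_\sigma$, its
transform $G^*$ is the law of a variable $X^*$ characterized by
$\sigma^2Ef'(X^*)=E[Xf(X)]$. Stein's method reduces Theorem~\ref{main} to the
inequality
\begin{equation}\label{B}
B(G):=\frac{2\sigma^2\Vert G^*-G\Vert_1}{E|X|^3}\le1,
\end{equation}
where the difficulty lies; the earlier bound, in \cite{G07}, was $3$. Both
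papers approximate $G$ by finitely supported laws, establish a continuity
property of $B$, and use convexity to pass to laws on three points. Goldstein
handles these by a coupling and a computation in two cases. Tyurin evaluates
the distance in each of five configurations. A later note of Tyurin \cite{T12}
gives a more concise proof of (\ref{B}); see Section~\ref{remarks}.

The proof given here treats all laws at once. It involves no approximation of
the summands, no extremal problem and no case analysis, and it does not need
the zero bias transformation. It rests on a direct proof of the following form
of (\ref{B}).

\begin{lemma}\label{one}
If the law of $X$ belongs to $\mathcal F_\sigma$ and $f\in C^2(\mathbb R)$ has a
bounded second derivative, then
\[
\bigl|E[\sigma^2f'(X)-Xf(X)]\bigr|\le\tfrac12\Vert f''\Vert_\infty\,E|X|^3 .
\]
\end{lemma}

Section~\ref{reduction} derives Theorem~\ref{main} from this lemma, and
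Section~\ref{bound} proves the lemma. These two sections contain the entire
proof, including that of the bound on the solution of Stein's equation.
Section~\ref{equality}, which is not needed for the theorem, recovers (\ref{B})
and shows that only two-point laws give equality.

\section{Reduction to one summand}\label{reduction}

Let $\mathcal H$ consist of the functions $h\in C^1(\mathbb R)$ such that
$Eh(Z)=0$, $|h'|\le1$ and $h'$ has compact support. By Fubini's theorem,
$Eh(W)=\int h'(t)(\Phi(t)-F_n(t))\,dt$ for $h\in\mathcal H$. The function
$\Phi-F_n$ is integrable, and $h'$ ranges over all continuous, compactly
supported functions bounded by $1$. Therefore
\begin{equation}\label{dual}
\Vert F_n-\Phi\Vert_1=\sup_{h\in\mathcal H}Eh(W).
\end{equation}
The next estimate is due to Stein \cite{Stein}; see also Lemma 2.4 of
\cite{CGS}. We prove it by the maximum principle.

\begin{lemma}\label{stein}
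For every $h\in\mathcal H$, the equation $f'(x)-xf(x)=h(x)$ has a solution
$f\in C^2(\mathbb R)$ with $\Vert f''\Vert_\infty\le2$.
\end{lemma}

\begin{proof}
Take
\[
f(x)=e^{x^2/2}\int_{-\infty}^xh(t)e^{-t^2/2}\,dt
=-e^{x^2/2}\int_x^{\infty}h(t)e^{-t^2/2}\,dt .
\]
This is a $C^2$ solution, and differentiating the equation gives
\[
f''=v+h',\qquad\text{where }v(x)=f(x)+xf'(x).
\]
Near each of $\pm\infty$ the function $h$ is constant, so there $f(x)$ is a
constant multiple of $\int_0^\infty e^{-|x|s-s^2/2}\,ds$. Hence $f$ and $f''$,
and with them $v$, tend to zero at $\pm\infty$.

If $\sup f>1$, then $f$ attains its maximum at some $x$. There $f'(x)=0$, so
$f''(x)=f(x)+h'(x)>0$, which is impossible at a maximum. Thus $f\le1$.

If $\sup v>1$, then $v$ attains its maximum at some $x$. There
$xf'(x)=v(x)-f(x)>0$ and $f''(x)=v(x)+h'(x)>0$, which gives the contradiction
\[
0=xv'(x)=2xf'(x)+x^2f''(x)>0 .
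\]
Thus $v\le1$, and $f''=v+h'\le2$. Replacing $h$ by $-h$ gives $f''\ge-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing the summands by $\sigma$, we may assume that $\sigma=1$. For
$h\in\mathcal H$ and $f$ as in Lemma~\ref{stein},
\[
Eh(W)=E[f'(W)-Wf(W)]=\sum_{i=1}^nE[\sigma_i^2f'(W)-X_if(W)] .
\]
In the $i$th term, condition on the value $w$ of $W-X_i$, which is independent
of $X_i$. Lemma~\ref{one}, applied to $X_i$ and $x\mapsto f(w+x)$, bounds that
term by $E|X_i|^3$. Now use (\ref{dual}). The second assertion is the case
$\sigma^2=n\sigma_1^2$ of the first.
\end{proof}

\section{Bound for one summand}\label{bound}

\begin{proof}[Proof of Lemma \ref{one}]
For real $x$ and $y$, integration by parts gives
\begin{equation}\label{R}
R(x,y):=\int_y^x(t-x-y)f''(t)\,dt=xf'(y)-yf'(x)-f(x)+f(y).
\end{equation}
Let $Y$ be an independent copy of $X$. All expectations below are finite,
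because $f'$ grows at most linearly and $f$ at most quadratically. Since
$R(y,x)=-R(x,y)$ and $E[XYf'(X)]=E[Xf(Y)]=0$,
\begin{equation}\label{identity}
\tfrac12E[(X-Y)R(X,Y)]=E[XR(X,Y)]=E[\sigma^2f'(X)-Xf(X)].
\end{equation}
The reflection $s=x+y-t$ maps the interval between $x$ and $y$ onto itself, so
\[
|(x-y)R(x,y)|\le\Vert f''\Vert_\infty\,(x-y)\int_y^x|s|\,ds .
\]
It remains to note that, as $EX=EY=0$,
\begin{equation}\label{moment}
E\biggl[(X-Y)\int_Y^X|s|\,ds\biggr]
=\tfrac12E\bigl[(X-Y)(X|X|-Y|Y|)\bigr]=E|X|^3 .
\end{equation}
Hence (\ref{identity}) is at most $\frac12\Vert f''\Vert_\infty E|X|^3$ in
absolute value.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Case of equality}\label{equality}

It is shown in \cite{G10} and \cite{T09} that $B(G)=1$ for two-point laws.
Identity (\ref{identity}) explains this and supplies the converse.

\begin{proposition}\label{eq}
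Let $X$ and $Y$ be independent with law $G\in\mathcal F_\sigma$, and set
\[
K_t=(X-Y)(t-X-Y)\mathbf 1(Y\le t<X).
\]
Then
\begin{equation}\label{ratio}
B(G)=\frac{\int|EK_t|\,dt}{\int E|K_t|\,dt}\le1,
\end{equation}
and $B(G)=1$ if and only if $G$ is supported on two points.
\end{proposition}

\begin{proof}
By symmetry in $X$ and $Y$, the reflection $s=X+Y-t$ and (\ref{moment}), we have
$\int E|K_t|\,dt=\frac12E|X|^3$. If $f''$ is continuous with compact support,
the same symmetry, (\ref{identity}) and Fubini's theorem give
\[
\int f''(t)\,EK_t\,dt=\sigma^2E[f'(X)-f'(X^*)]
=\sigma^2\int f''(t)\bigl(G^*(t)-G(t)\bigr)\,dt .
\]
So $EK_t=\sigma^2(G^*(t)-G(t))$ for almost every $t$, and (\ref{ratio}) follows.

For a two-point law, each $K_t$ has at most one nonzero value, so
$|EK_t|=E|K_t|$ and $B(G)=1$. The support of any other $G\in\mathcal F_\sigma$
contains points $a<b<c$ with $a<0<c$. The interval
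\[
\max(b,a+c)<t<\min(c,b+c)
\]
is then nonempty. For $t$ in this interval, $K_t$ is positive when $(X,Y)$ is
near $(c,a)$ and negative when $(X,Y)$ is near $(c,b)$. Both events have
positive probability, so $|EK_t|<E|K_t|$ throughout the interval, and $B(G)<1$.
\end{proof}

\section{Remarks}\label{remarks}

Theorem~\ref{main} and inequality (\ref{B}), and hence the statement of
Lemma~\ref{one}, belong to Goldstein and Tyurin. The closest earlier work in
aim is Tyurin's four-page note \cite{T12}, whose abstract announces a new and
concise proof of (\ref{B}). Only that abstract was available to us. The
comparison of methods in the Introduction therefore concerns \cite{G10} and
\cite{T09}, and we cannot exclude an overlap between \cite{T12} and
Sections~\ref{bound} and~\ref{equality}.

The passage from one summand to the sum in Section~\ref{reduction} is the
standard one in Stein's method. The usual proof of Lemma~\ref{stein} expresses
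$f''$ through integrals of $h'$ against explicit kernels, and controls their
signs by Mills ratio inequalities. The maximum principle, a familiar tool for
differential equations, avoids that computation. The intermediate estimate
$\Vert f\Vert_\infty\le\Vert h'\Vert_\infty$ is also known, and is due to
D\"obler \cite{Dobler}.

Antisymmetric functions of an exchangeable pair are a basic device of Stein
\cite{Stein}. In Lemma 2.1(6) of \cite{GR}, Goldstein and Reinert use the
identity $E[(X-Y)(f(X)-f(Y))]=2E[Xf(X)]$ to construct $X^*$. The additional step
taken here is to include the terms $xf'(y)-yf'(x)$ in (\ref{R}). Both parts of
$E[\sigma^2f'(X)-Xf(X)]$ then come from a single integral, whose kernel has
expected absolute mass exactly $\frac12E|X|^3$.

\end{document}
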